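\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Torsion and the contact classification of Brieskorn spheres]
{Torsion in equivariant symplectic homology and the contact classification of Brieskorn spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The torsion of equivariant symplectic homology determines all periods of a periodic Reeb flow of negative mean index, together with the dimensions and total Betti numbers of its fixed point sets. We deduce that the contact structure of almost every Brieskorn manifold of dimension at least five determines its exponents. Brieskorn spheres with pairwise relatively prime exponents are pairwise non-contactomorphic, with at most finitely many exceptions in each dimension and none in dimension five.
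\end{abstract}

\maketitle

\section{Introduction}

A contact form $\alpha$ on a closed connected manifold $\Sigma^{2n-1}$ is called \emph{Besse} if its Reeb flow is periodic. We always scale $\alpha$ so that the least common period is~$1$. Throughout, $\Sigma$ is simply connected and bounds a Liouville domain $W$ whose first Chern class vanishes on $\pi_2(W)$. All orbits of period $1$ then have the same mean index, an even integer $\Delta=\Delta(\alpha)$, and an orbit of period $T$ has mean index $T\Delta$. As in~\cite{FSvK}, we call $\alpha$ \emph{index-positive} or \emph{index-negative} according to the sign of~$\Delta$.

For an integer $e\ge1$ let $\Sigma^e$ be the fixed point set of the Reeb flow at time $1/e$. The periods of closed orbits are the positive fractions $k/e$, in lowest terms, with $\Sigma^e\neq\emptyset$. The \emph{Lefschetz type} $\lambda_\alpha(e)$ is the list of the sizes of the Jordan blocks of multiplication by $[d\alpha]$ on $H^*(\Sigma^e/S^1;\R)$. It is empty if $\Sigma^e$ is. Otherwise its largest entry is $\frac12(\dim\Sigma^e+1)$, and by the Gysin sequence the number of its entries is half the total Betti number of~$\Sigma^e$.

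The mean Euler characteristic \cite{FSvK,GK} shows that a certain average of these data depends only on the contact structure. For index-negative forms we show that no averaging is needed.

\begin{thmA}
Let $(\Sigma,\xi)$ be a simply connected cooriented contact manifold with a Liouville filling $W$ such that $c_1(W)$ vanishes on $\pi_2(W)$. Let $\alpha$ and $\beta$ be Besse forms defining $\xi$, and assume that $\alpha$ is index-negative. Then
\begin{itemize}
\item[(i)] $\Delta(\beta)=\Delta(\alpha)$;
\item[(ii)] $\lambda_\beta(e)=\lambda_\alpha(e)$ for every $e\geq1$.
\end{itemize}
In particular, the two flows have the same periods, and at each time their fixed point sets have the same dimension and the same total Betti number.
\end{thmA}

Our application concerns the Brieskorn manifolds $\Sigma(a)$, $a=(a_0,\dots,a_n)$, which are the links of the singularities $z_0^{a_0}+\dots+z_n^{a_n}=0$. For $n\geq3$ their topology forgets most of~$a$. For instance, all quadruples of pairwise relatively prime exponents give~$S^5$. How much of $a$ does the contact structure remember?

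Ustilovsky~\cite{Us} found infinitely many contact structures among the spheres $\Sigma(k,2,\dots,2)$. Frauenfelder, Schlenk and van Koert~\cite{FSvK} used the mean Euler characteristic to obstruct displaceable exact contact embeddings. This separates every Brieskorn sphere with pairwise relatively prime exponents $a_j\geq2$ from the standard sphere. Further families were distinguished in \cite{BMvK,EL,KvK,Ue,vK}, and McLean~\cite{McL} showed that the contact structure detects canonical singularities and their minimal discrepancy. These results treat special families or recover a few numerical functions of~$a$. Such functions do have coincidences: both $\Sigma(2,3,11,19)$ and $\Sigma(2,3,7,1231)$ have mean Euler characteristic $331/58$. Theorem~A recovers the exponents themselves.

\begin{corB}
Let $n\geq3$ and $\sum_j1/a_j<1$. Assume that
\begin{itemize}
\item[(i)] $\Sigma(a)$ is a rational homology sphere, or
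\item[(ii)] no exponent $a_j$ divides the least common multiple of the others.
\end{itemize}
If $\Sigma(b)$ is contactomorphic to $\Sigma(a)$, then $b$ is a permutation of~$a$. The tuples $a$ satisfying these assumptions have density one in $\Z_{>0}^{n+1}$.
\end{corB}

For these tuples the abstract contact link therefore determines the singularity among all Brieskorn singularities, and with it the multiplicity and the Milnor number. For the spheres studied in~\cite{FSvK}, a separate arithmetic argument handles all but finitely many index-positive tuples.

\begin{thmC}
Let $n\geq3$, and consider tuples $2\leq a_0<\dots<a_n$ of pairwise relatively prime integers. There are at most finitely many pairs $a\neq b$ of such tuples for which $\Sigma(a)$ and $\Sigma(b)$ are contactomorphic. For $n=3$ there are none.
\end{thmC}

\begin{remark}
Theorem~A is false for index-positive forms. Every rational ellipsoid gives a Besse form on the standard sphere.
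\end{remark}

Here is the idea behind Theorem~A. The degree of an orbit of period $T$ equals $T\Delta$ only up to a bounded error, so many periods can contribute to one degree. After $p$ iterations, where $p$ is a large prime, distinct periods lie far apart in degree. The $p$-fold iterates are still surrounded by other orbits, but they alone carry long towers of $p$-torsion. The sign of $\Delta$ prevents the other orbits from imitating or cancelling these towers.

Several ingredients have precedents. The $\Z/p$-symmetry of $p$-fold iterates underlies the Smith theory of Seidel~\cite{Se} and Shelukhin--Zhao~\cite{SZh}, although we do not need their product. Radeschi and Wilking~\cite{RW} used torsion in equivariant cohomology to study periodic geodesic flows. Ginzburg and G\"urel~\cite{GG} exploited the opposite growth of action and index on negative monotone manifolds.

\smallskip
We do not obtain a complete classification. The following questions remain.

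\smallskip
1. Are there any exceptional pairs in Theorem~C? They would be index-positive and of dimension at least~$7$.

\smallskip
2. Can the assumptions (i) and (ii) be dropped from Corollary~B? If the circle action on $\Sigma(a)$ is free, then Theorem~A adds only $\Delta$ to the topological information.

\smallskip
3. Does Theorem~A hold without a filling?

\section{Torsion in equivariant symplectic homology}\label{s:torsion}

Let $\alpha$ be a Besse form on $\Sigma=\partial W$, and let $R$ be a subring of~$\Q$. For an interval $I=(a,b]$ with $0\leq a<b\leq\infty$, we write $H_*(I)$ for the $S^1$-equivariant symplectic homology with coefficients in $R$ in the action window $(a+\varepsilon,b+\varepsilon)$, where $\varepsilon>0$ is small. Thus $H_*(W):=H_*((0,\infty])$ is $SH_*^{S^1,+}(W;R)$.

These groups are direct limits of homologies of complexes
\[
CF_*\otimes R[u,u^{-1}]/uR[u],\qquad \partial=\partial_0+u\partial_1+u^2\partial_2+\cdots,\qquad \deg u=-2,
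\]
see \cite{BO,V}. Fix the constants
\[
C=3n,\qquad c=C+1,\qquad M=20c.
\]
Let $K_*(I)$ and $K_*(W)$ be the groups obtained from the subcomplexes $\ker u^M$. In other words, we use $S^{2M-1}$ in place of $ES^1$ in the Borel construction. Since $u$ is surjective on chains, there is an exact sequence of $R[u]$-modules
\begin{equation}\label{e:K}
\cdots\longrightarrow H_{i+1}(I)\xrightarrow{u^M}H_{i+1-2M}(I)\longrightarrow K_i(I)\longrightarrow H_i(I)\xrightarrow{u^M}H_{i-2M}(I)\longrightarrow\cdots.
\end{equation}

We use three standard properties. They are often quoted over $\Q$, but the Borel construction is defined over~$\Z$.

\smallskip
(F1) \emph{Action windows} \cite{BO,V}. If $I$ is cut into a lower interval $I'$ and an upper interval $I''$, there is an exact sequence of $R[u]$-modules
\[
\cdots\longrightarrow H_i(I')\longrightarrow H_i(I)\longrightarrow H_i(I'')\longrightarrow H_{i-1}(I')\longrightarrow\cdots.
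\]
Moreover, $H_*(I)=0$ if $I$ contains no period, and $H_*((a,\infty])=\varinjlim_b H_*((a,b])$. The same holds for~$K$.

\smallskip
(F2) \emph{Invariance} \cite{Gu,GH,V}. The graded $R[u]$-modules $H_*(W)$ and $K_*(W)$ do not depend on the contact form defining~$\xi$. The maps that prove this for $H$ commute with $u$ on chains, so the statement for $K$ follows from \eqref{e:K} and the five lemma.

\smallskip
(F3) \emph{Morse--Bott levels} \cite[Section~5 and Appendix~B]{KvK}. If $I$ contains exactly one period $T=k/e$, then as $R[u]$-modules
\[
H_*(I)\cong\bigoplus_F H^{S^1}_{*-\sigma(F)}(F;R).
\]
Here $F$ runs over the components of $\Sigma^e$, the circle $\R/T\Z$ acts by the Reeb flow, and $u$ acts by cap product with the generator of $H^2(\C P^\infty)$. The shift is $\sigma(F)=\mu_{RS}-\frac12(\dim F-1)$, where $\mu_{RS}$ is the Robbin--Salamon index of the orbits of period $T$ in~$F$. It is the lower semicontinuous extension of the Conley--Zehnder index, so $|\sigma(F)-T\Delta|\leq n-1$.

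\smallskip
For a general Morse--Bott form, (F3) involves a local system of orientations. For a Besse form this system is trivial. Indeed, the Reeb flow preserves a compatible complex structure on $\xi$, so the asymptotic operators on $\xi$ are complex linear. The determinant lines then have complex orientations, which are invariant under rotation of loops.

Until the end of Section~\ref{s:A} we take $R=\Z_{(p)}$, the integers localized at a prime~$p$.

\begin{lemma}\label{l:level}
There is $p_0=p_0(\alpha)$ such that the following holds for all primes $p\geq p_0$ and all intervals $I$ containing exactly one period $T=k/e$.
\begin{itemize}
\item[(a)] $H_i(I)=0$ for $i<T\Delta-C$.
\item[(b)] For $i\geq T\Delta+C$ the map $u\colon H_{i+2}(I)\to H_i(I)$ is bijective, and
\[
H_i(I)\oplus H_{i+1}(I)\cong\bigoplus_{\ell\in\lambda_\alpha(e)}R/k^\ell R .
\]
\item[(c)] $K_i(I)=0$ unless $T\Delta-C\leq i\leq T\Delta+C+2M$. The map $K_i(I)\to H_i(I)$ is bijective for $i<T\Delta+39c$.
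\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (F3). For (b), let $F$ be a component of $\Sigma^e$. The circle $G=\R/\frac1e\Z$ acts on $F$ with finite isotropy groups. Let $B=F\times_GEG$, and let $\chi\in H^2(B;\Z)$ be the Euler class of $F\times EG\to B$. Over $\R$, it is a non-zero multiple of $[d\alpha]$.

Once the orders of the isotropy groups are inverted, $B$ has the homology of $F/G$. This homology is finitely generated and vanishes above degree $2n-2$. Hence for large $p$ the module $L=H_*(B;R)$ is free, and a fixed homogeneous rational Jordan basis for cap product with $\chi$ is a basis of~$L$. There are only finitely many pairs $(e,F)$, so one bound $p_0$ serves for all periods.

The circle $S^1=\R/T\Z$ acts on $F$ through the $k$-fold cover $S^1\to G$. Its Borel construction is homotopy equivalent to
\[
X=(F\times EG\times ES^1)/S^1 .
\]
This is the quotient of a principal $(G\times S^1)$-bundle over $B\times\C P^\infty$ by the subgroup $\{(z^k,z)\}$. Thus $X$ is a circle bundle over $B\times\C P^\infty$ with Euler class $\chi-ku$. With $P_i=H_i(B\times\C P^\infty;R)$, its Gysin sequence is
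\[
P_{i+1}\xrightarrow{\chi-ku}P_{i-1}\longrightarrow H_i(X;R)\longrightarrow P_i\xrightarrow{\chi-ku}P_{i-2}.
\]
For $j\geq2n-2$ the group $P_j$ is the sum $L_{[j]}$ of all $L_{j'}$ with $j'\equiv j \bmod 2$, and $u\colon P_{j+2}\to P_j$ is the identity. So for $i\geq2n$ the two outer maps are $\chi-k$. They are injective, because $\chi$ is nilpotent and $L$ is free. Therefore
\[
H_i(X;R)\cong L_{[i-1]}/(\chi-k)L_{[i-1]}\qquad(i\geq2n),
\]
and $u\colon H_{i+2}(X;R)\to H_i(X;R)$ is bijective in this range. A Jordan block of size $\ell$ contributes $R[\chi]/(\chi^\ell,\chi-k)=R/k^\ell R$. Summing over both parities and over all $F$ gives (b), since $\sigma(F)+2n\leq T\Delta+C$.

Part (c) follows by inserting (a) and (b) into~\eqref{e:K}.
\end{proof}

\begin{definition}
For a real number $s>0$ and a prime $p$, put $i_0=\lceil-ps\rceil+9c$ and
\[
\Gamma_p(W;s)=\bigoplus_{i\in\{i_0,\,i_0+1\}}\im\bigl(u^{8c}\colon K_{i+16c}(W)\to K_i(W)\bigr).
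\]
\end{definition}

By (F2), this group does not depend on the contact form.

\section{Proof of Theorem~A}\label{s:A}

We compute $\Gamma_p(W;s)$ from an index-negative Besse form~$\alpha$. Assume that $p\geq p_0$, and that $p$ divides no $e$ with $\Sigma^e\neq\emptyset$. Call a period $k/e$ \emph{$p$-divisible} if $p\mid k$. The $p$-divisible periods are exactly the numbers $pT$, where $T$ is a period.

\subsection{Two lemmas}
The first lemma is the step that fails for index-positive forms.

\begin{lemma}\label{l:nil}
If a bounded interval $I$ contains no $p$-divisible period, then $u^cH_*(I)=0$ and $u^{2c}K_*(I)=0$.
\end{lemma}

\begin{proof}
The numerators of the periods in $I$ are units in~$R$. By Lemma~\ref{l:level}, the homology of the level $T\in I$ therefore lies in degrees between $T\Delta-C$ and $T\Delta+C$.

Let $x\in H_i(I)$. Put $I'=\{T\in I\mid T\Delta+C\geq i\}$ and $I''=I\setminus I'$. Since $\Delta<0$, the interval $I'$ is the \emph{lower} part of~$I$. By (F1) we have $H_i(I'')=0$, so $x$ is the image of a class $x'\in H_i(I')$. Again by (F1), $H_j(I')=0$ for $j<i-2C$. The class $u^cx'$ has degree $i-2C-2$ and hence vanishes. So $u^cx=0$. The claim for $K$ follows from~\eqref{e:K}.
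\end{proof}

\begin{lemma}\label{l:inverse}
Let $\varphi\colon X\to Y$ be a degree preserving map of graded $R[u]$-modules whose kernel and cokernel are annihilated by~$u^b$. Then there is an $R[u]$-linear map $\psi\colon Y\to X$ of degree $-4b$ with $\varphi\psi=u^{2b}$ and $\psi\varphi=u^{2b}$.
\end{lemma}

\begin{proof}
Given $y$, choose $x$ with $\varphi(x)=u^by$ and set $\psi(y)=u^bx$. This does not depend on the choice of $x$, and the stated properties follow.
\end{proof}

\subsection{Computation of the invariant}

\begin{proposition}\label{p:gamma}
Let $\alpha$ be index-negative and fix $s>0$. For all sufficiently large primes $p$,
\[
\Gamma_p(W;s)\cong
\begin{cases}
\bigoplus_{\ell\in\lambda_\alpha(e)}\Z/p^\ell&\text{if $s/|\Delta|$ is a period $k/e$},\\[2pt]
0&\text{if $s/|\Delta|$ is not a period.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Put $T_0=ps/|\Delta|$, so that $T_0\Delta=-ps$, and let $I=(T_0-100c,\,T_0+100c]$. The degrees occurring in $\Gamma_p(W;s)$ lie between $-ps$ and $-ps+30c$. By Lemma~\ref{l:level}(c), periods outside $I$ contribute nothing to $K$ in these degrees or in the adjacent ones. By (F1) we may thus compute $\Gamma_p(W;s)$ with $K_*(I)$ in place of $K_*(W)$.

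If a $p$-divisible period $pT$ lies in $I$, then $T$ is within $100c/p$ of $s/|\Delta|$. The periods form a closed discrete set, so for large $p$ this forces $T=s/|\Delta|$. If $s/|\Delta|$ is not a period, the claim now follows from Lemma~\ref{l:nil}.

Suppose that $s/|\Delta|=k/e$ is a period, and take $p>k$. Cut $I$ into consecutive intervals $I_-$, $I_0$, $I_+$ such that $T_0=pk/e$ is the only period in~$I_0$. By Lemma~\ref{l:nil} and (F1), the kernels and cokernels of the two maps
\[
K_*(I)\xleftarrow{\ \varphi_1\ }K_*(I_-\cup I_0)\xrightarrow{\ \varphi_2\ }K_*(I_0)
\]
are annihilated by $u^{2c}$. Let $\psi_1,\psi_2$ be given by Lemma~\ref{l:inverse}. Then
\[
f=\varphi_1\psi_2\colon K_*(I_0)\to K_*(I),\qquad g=\varphi_2\psi_1\colon K_*(I)\to K_*(I_0)
\]
have degree $-8c$ and satisfy $fg=u^{8c}$ and $gf=u^{8c}$.

Let $i\in\{i_0,i_0+1\}$ and consider
\[
K_{i+24c}(I_0)\xrightarrow{f}K_{i+16c}(I)\xrightarrow{g}K_{i+8c}(I_0)\xrightarrow{f}K_i(I)\xrightarrow{g}K_{i-8c}(I_0).
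\]
We have $i-8c\geq T_0\Delta+c$ and $i+24c<T_0\Delta+39c$. In this range of degrees, Lemma~\ref{l:level} says that $K_*(I_0)=H_*(I_0)$ and that $u$ is bijective. Hence the composite of the first two arrows is bijective, and so is the composite of the last two. The second arrow is therefore onto and the third is injective. Their composite is $u^{8c}$, whose image is thus isomorphic to $H_{i+8c}(I_0)$.

Summing over the two values of $i$ and using Lemma~\ref{l:level}(b), we obtain the direct sum of the groups $R/(pk)^\ell R=\Z/p^\ell$ for $\ell\in\lambda_\alpha(e)$.
\end{proof}

\subsection{Completion of the proof}
Taking $s=|\Delta(\alpha)|$ in Proposition~\ref{p:gamma}, we see that $\Gamma_p(W;s)\neq0$ for all large~$p$. If $\Delta(\beta)$ were non-negative, then $K_i(W)$ would vanish for $i<-C$ by Lemma~\ref{l:level}(c) and (F1). This is a contradiction, so $\beta$ is index-negative.

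We may now apply Proposition~\ref{p:gamma} to both forms. A Lefschetz type contains the entry $n$ exactly when $\Sigma^e=\Sigma$, that is, when $e=1$. Hence $|\Delta|$ is the least $s$ such that $\Gamma_p(W;s)$ has an element of order $p^n$ for all large~$p$. This proves~(i). Taking $s=|\Delta|/e$ proves~(ii).\qed

\section{Brieskorn manifolds}

Let $a_0,\dots,a_n$ be positive integers, $n\geq3$. Put $d=\lcm(a_0,\dots,a_n)$ and $w_j=d/a_j$, so that $\gcd(w_0,\dots,w_n)=1$. The Brieskorn manifold
\[
\Sigma(a)=\Bigl\{z\in\C^{n+1}\Bigm|\sum_jz_j^{a_j}=0,\ |z|=1\Bigr\}
\]
is simply connected. Its contact structure is defined by
\[
\alpha_a=\frac{i}{4\pi d}\sum_ja_j\,(z_j\,d\bar z_j-\bar z_j\,dz_j),
\]
and the Milnor fibre is a Liouville filling with $c_1=0$. The Reeb flow is $z_j\mapsto e^{2\pi iw_jT}z_j$. Every period has the form $T=t/d$ with $t$ an integer, and the orbits of this period have index
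\begin{equation}\label{e:RS}
\mu_{RS}=\sum_j\bigl(\lfloor t/a_j\rfloor+\lceil t/a_j\rceil\bigr)-2t .
\end{equation}
In particular,
\[
\Delta(\alpha_a)=2\Bigl(\sum_jw_j-d\Bigr)=2d\Bigl(\sum_j\frac1{a_j}-1\Bigr).
\]
See \cite{FSvK,KvK,vK} for these facts. Complex conjugation takes $\alpha_a$ to $-\alpha_a$. So if $\Sigma(a)$ and $\Sigma(b)$ are contactomorphic, we may regard $\alpha_a$ and $\alpha_b$ as Besse forms for the same cooriented contact structure, with a common filling~$W$.

\subsection{Fixed point sets}
Assume that all $a_j\geq2$. Put $J_e=\{j\mid e\text{ divides }w_j\}$. Then $\Sigma^e$ is empty if $|J_e|\leq1$. Otherwise it is the Brieskorn manifold with exponents $(a_j)_{j\in J_e}$, which has dimension $2|J_e|-3$.

The \emph{graph} of an index set $J$ has vertex set $J$, with an edge between $i$ and $j$ whenever $\gcd(a_i,a_j)>1$. Call a connected component \emph{special} if its number of vertices is odd and at least~$3$, and any two of its exponents have greatest common divisor~$2$. A special component contains all even exponents.

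\begin{proposition}[Brieskorn \cite{Br}, see also {\cite[Section~9.3]{BG}}]\label{p:graph}
Let $|J|\geq2$. The Brieskorn manifold with exponents $(a_j)_{j\in J}$ has total Betti number $2+2\kappa(J)$, where
\[
\kappa(J)=\#\Bigl\{(k_j)_{j\in J}\Bigm|0<k_j<a_j,\ \sum_{j\in J}k_j/a_j\in\Z\Bigr\}.
\]
One has $\kappa(J)=0$ if and only if the graph of $J$ has an isolated vertex or a special component.
\end{proposition}

Note that $\kappa(\{i,j\})=\gcd(a_i,a_j)-1$. Put $m(e)=\max(|J_e|-1,0)$. Theorem~A immediately gives the following.

\begin{proposition}\label{p:data}
Suppose that $\sum_j1/a_j<1$ and that $\Sigma(b)$ is contactomorphic to $\Sigma(a)$. Then $\sum_j1/b_j<1$. Moreover, $a$ and $b$ have the same value of $d-\sum_jw_j$, the same function $m$, and the same $\kappa(J_e)$ whenever $m(e)>0$.
\end{proposition}

\subsection{Rational Betti numbers in the index-positive case}
Now let the exponents be pairwise relatively prime and at least $2$, and assume that $N:=\sum_jw_j-d$ is positive. Since $N\equiv w_j\bmod a_j$, each $a_j$ is invertible modulo~$N$. Let $x_j\in\Z/N$ be its inverse. We write $g^h$ for the element of a group ring corresponding to the group element~$h$.

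\begin{proposition}\label{p:betti}
Define $r\colon\Z/N\to\Z$ by
\begin{equation}\label{e:r}
\sum_{h\in\Z/N}r(h)g^h=\prod_{j=0}^n\bigl(g^{x_j}+g^{2x_j}+\dots+g^{(a_j-1)x_j}\bigr).
\end{equation}
Then for every filling $W$ as in Theorem~A and all large $h$,
\[
\dim SH^{S^1,+}_{2h-n-1}(W;\Q)=1+r(h).
\]
\end{proposition}

\begin{proof}
For $t\in\Z$ put $J(t)=\{j\mid a_j\text{ divides }t\}$ and $A(t)=\sum_j\lceil t/a_j\rceil-t$. Then
\[
A(t+1)-A(t)=|J(t)|-1,\qquad A(t+d)=A(t)+N.
\]
Let $t>0$ and $|J(t)|\geq2$. The orbits of period $t/d$ form a rational homology sphere of dimension $2|J(t)|-3$, whose rational equivariant homology is that of $\C P^{|J(t)|-2}$, see~\cite{FSvK}. By \eqref{e:RS}, the shift in (F3) is $2A(t)-n+1$. So this level contributes one generator in degree $2h-n-1$ for each $h$ with $A(t)<h\leq A(t+1)$. All these degrees have the same parity, so the connecting maps in (F1) vanish.

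The Betti number in question is thus the number of times that the sequence $A(1),A(2),\dots$ crosses $h-\frac12$ upwards. The sequence tends to $+\infty$. For large $h$, there is hence one more upward crossing than downward crossings. The latter correspond to the $t$ with $J(t)=\emptyset$ and $A(t)=h$. For large $h$ all such integers $t$ are positive, so their number is the number of $t\in\Z/d$ with $J(t)=\emptyset$ and $A(t)\equiv h\bmod N$.

Write $a_j\lceil t/a_j\rceil=t+k_j$. By the Chinese remainder theorem, the classes $t\in\Z/d$ with $J(t)=\emptyset$ correspond bijectively to the tuples with $0<k_j<a_j$. Finally, $dA(t)=Nt+\sum_jk_jw_j$ gives $A(t)\equiv\sum_jk_jx_j\bmod N$.
\end{proof}

Thus $r$, viewed as a periodic function on $\Z$, is a contact invariant. Its mean value $\frac1N\prod_j(a_j-1)$ carries the same information as the mean Euler characteristic.

\section{Proof of Corollary~B}

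We use the data in Proposition~\ref{p:data}, and mark quantities belonging to $b$ with a prime. In both tuples all exponents are at least $2$, and at most one equals~$2$. Put
\[
q_j=\gcd(w_i\mid i\neq j)=\frac{a_j}{\gcd\bigl(a_j,\lcm(a_i\mid i\neq j)\bigr)}.
\]
The $q_j$ are pairwise relatively prime, and $q_j$ is prime to~$w_j$. Hence, if $q_j>1$ for all $j$ in a set $J$, then
\begin{equation}\label{e:J}
J_e=\{0,\dots,n\}\setminus J\qquad\text{for }e=\prod_{j\in J}q_j .
\end{equation}
The numbers $q_j>1$ are the maximal elements, with respect to divisibility, of $\{e\mid m(e)=n-1\}$. After permuting $b$ we may therefore assume that $q'_j=q_j$ for all~$j$.

We also note that a finite list of positive integers is determined, up to order, by the number of its entries divisible by $e$, for all~$e$. This follows by M\"obius inversion.

\medskip
\textbf{Case (ii).} Here all $q_j>1$. Fix $i\neq j$ and let $e_{ij}=\prod_{k\neq i,j}q_k$. By \eqref{e:J}, $J_{e_{ij}}=J'_{e_{ij}}=\{i,j\}$. Comparing $\kappa$ gives $\gcd(a_i,a_j)=\gcd(b_i,b_j)$. The largest multiple $e$ of $e_{ij}$ with $m(e)>0$ is $\gcd(w_i,w_j)$, which hence equals $\gcd(w'_i,w'_j)$. Since $\gcd(a_i,a_j)=d/\lcm(w_i,w_j)$, we obtain
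\[
\frac{w_iw_j}{d}=\frac{\gcd(w_i,w_j)}{\gcd(a_i,a_j)}=\frac{w'_iw'_j}{d'}\qquad\text{for all }i\neq j.
\]
It follows that the primitive vectors $w$ and $w'$ are proportional, hence equal. Then $d=d'$ and $a=b$.

\medskip
\textbf{Case (i).} Now both manifolds are rational homology spheres.

\smallskip
\textbf{Step 1.} \emph{If one of the two graphs has an isolated vertex, then $a=b$.}

Say that $0$ is isolated for~$a$. Put $q=a_0=q_0$, $D=\lcm(a_1,\dots,a_n)$ and $v_j=D/a_j$ for $j\geq1$. Then $w=(D,qv_1,\dots,qv_n)$. For $e$ prime to $q$, the set $J_e$ is empty or contains~$0$. Therefore, for such $e$,
\begin{equation}\label{e:iso}
m(e)=\#\{j\geq1\mid e\text{ divides }v_j\},\qquad\text{and}\qquad\kappa(J_e)=0\ \text{ if }m(e)>0 .
\end{equation}

We claim that $0$ is also isolated for~$b$. Suppose not. Let $J$ be the set of isolated vertices of $b$, and put $e=\prod_{j\in J}q_j$. This number is prime to~$q$. By \eqref{e:J}, $J'_e$ is the complement of~$J$. It has at least two elements and its graph has no isolated vertex. By \eqref{e:iso} and Proposition~\ref{p:graph}, this graph has a special component~$S$.

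Choose $j\in S$ with $j\neq0$ and $b_j\neq2$, so that $q_j=b_j/2>1$. The graph of $J'_{eq_j}=J'_e\setminus\{j\}$ has neither an isolated vertex nor a special component. Hence $\kappa(J'_{eq_j})>0$. As $eq_j$ is prime to $q$, this contradicts \eqref{e:iso} and proves the claim.

So $b_0=q$, and \eqref{e:iso} holds for $b$ as well. All $v_j$ and $v'_j$ are prime to $q$, so the two lists agree up to order. The identity
\[
d-\sum_jw_j=(q-1)D-q\sum_{j\geq1}v_j
\]
then gives $D=D'$. Thus $b$ is a permutation of~$a$.

\smallskip
\textbf{Step 2.} \emph{If neither graph has an isolated vertex, then $a=b$.}

Both graphs now have a special component. We show how to recover $a$ from the data in this situation. Let $S$ be the special component, so that $a_j=2q_j$ for $j\in S$.

Let $q_j>1$. By \eqref{e:J} and Proposition~\ref{p:graph}, $\kappa(J_{q_j})>0$ if and only if $j\in S$. This determines the exponents in $S$ other than~$2$. Since $|S|$ is odd and $2$ occurs at most once, it determines all exponents in~$S$.

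Put $Q=\prod_{j\in S}q_j$ and $D=\lcm(a_j\mid j\notin S)$, with $D=1$ if there is no such~$j$. Then $D$ is prime to $2Q$, and $d=2QD$. Let $e$ be prime to $2Q$. If $e\nmid D$, then $J_e=\emptyset$. If $e\mid D$, then
\[
m(e)=|S|-1+\#\{j\notin S\mid e\text{ divides }D/a_j\}.
\]
Hence $D$ is the largest such $e$ with $m(e)>0$, and the formula determines the numbers $D/a_j$ for $j\notin S$. This recovers the remaining exponents.

\medskip
\textbf{Density.} Fix an integer $k>n$. The tuples in which two entries have greatest common divisor larger than $k$ have upper density at most $(n+1)^2/k$. The tuples with an entry at most $k^n$ have density zero. Every other tuple satisfies $\sum_j1/a_j<1$. It also satisfies (ii), because an exponent dividing the least common multiple of the others is at most the product of its $n$ greatest common divisors with them. Now let $k\to\infty$.\qed

\section{Proof of Theorem~C}

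We first prove a cancellation lemma. It plays the role that Franz's independence lemma plays in the classification of lens spaces.

\begin{lemma}\label{l:cancel}
Consider a sequence of abelian groups $G$, each with elements $z_1,\dots,z_k$, $z'_1,\dots,z'_k$, $h$, where $k$ is fixed. Assume that the orders of all $z_i$ and $z'_i$ tend to infinity along the sequence, and that
\[
\prod_i(1-g^{z_i})=g^h\prod_i(1-g^{z'_i})\quad\text{in }\Z[G].
\]
Then along a subsequence the lists $(z_i)$ and $(z'_i)$ agree up to order and signs.
\end{lemma}

\begin{proof}
Pass to a diagonal subsequence along which every integral linear relation among the $2k+1$ elements either eventually holds or eventually fails. Let $\Lambda$ be the quotient of $\Z^{2k+1}$ by the relations that eventually hold. The identity involves finitely many monomials, so it holds in $\Z[\Lambda]$. The $z_i$ and $z'_i$ have infinite order in $\Lambda$, so there is a homomorphism $\Lambda\to\R$ that vanishes on none of them. We call it the weight.

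After changing signs, all $z_i$ and $z_i'$ have positive weight. This changes the identity only by a signed monomial. Comparing the terms of least weight shows that now $\prod_i(1-g^{z_i})=\prod_i(1-g^{z'_i})$. Comparing the terms of least positive weight shows that some $z_i$ equals some~$z'_j$. The common factor $1-g^{z_i}$ is not a zero divisor, since multiplication by it preserves terms of least weight. Cancel it and proceed by induction.
\end{proof}

The reciprocals of pairwise relatively prime integers $\geq2$ never add up to~$1$, because the denominator of their sum is their product. By Corollary~B, it thus remains to consider pairs of index-positive tuples.

Suppose that there are infinitely many such pairs $a\neq b$ with $\Sigma(a)$ contactomorphic to $\Sigma(b)$. We pass to subsequences freely, and we may assume that $a_n\to\infty$. Let $N,x_j$ and $N',y_j$ be the quantities in Proposition~\ref{p:betti} for $a$ and $b$.

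\medskip
\textbf{Step 1.} \emph{We have $N=N'\to\infty$.}

We may assume that $a_0,\dots,a_{l-1}$ are constant and that $a_l,\dots,a_n$ tend to infinity, where $l\leq n$. Then $\sum_{j<l}1/a_j\geq1$, and equality is impossible. Hence $N/d$ is bounded away from zero. Moreover,
\begin{equation}\label{e:N}
N=\nu a_n+D,\qquad\text{where}\quad D=a_0\cdots a_{n-1},\quad\nu=D\Bigl(\sum_{j<n}\frac1{a_j}-1\Bigr)\geq1 .
\end{equation}
In particular $N>a_j$ for all~$j$. At a primitive $N$-th root of unity $\zeta$, the $j$-th factor in \eqref{e:r} equals $(\zeta^{x_j}-\zeta)/(1-\zeta^{x_j})$, which is non-zero. So $N$ is the least period of $r$, and $N$ divides~$N'$. It follows that $b_n\to\infty$. By symmetry, $N=N'$.

\medskip
\textbf{Step 2.} \emph{The lists $(1-x_j,\,y_j)_j$ and $(1-y_j,\,x_j)_j$ in $\Z/N$ agree up to order and signs.}

Equate \eqref{e:r} for $a$ and $b$, and multiply by $\prod_j(1-g^{x_j})(1-g^{y_j})$. We get
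\[
\prod_j(1-g^{1-x_j})(1-g^{y_j})=g^h\prod_j(1-g^{1-y_j})(1-g^{x_j})
\]
for some~$h$. The elements $x_j$ have order $N$, and $1-x_j$ has order $N/\gcd(N,a_j-1)$. If $j<n$ or $l<n$, then $N/a_j\to\infty$. If $j=l=n$, then $\gcd(N,a_n-1)$ divides the constant $\nu+D$, by~\eqref{e:N}. So all these orders tend to infinity, and likewise for~$b$. Lemma~\ref{l:cancel} applies.

\medskip
\textbf{Step 3.} \emph{If $a_j\neq2$, then $x_j\neq\pm(1-x_i)$ for all $i$.}

If equality holds with $i=j$, then $N$ divides $a_j$ or $a_j-2$, which is impossible. So assume that it holds with $i\neq j$. Then $N$ divides the non-zero integer $a_i\mp a_j(a_i-1)$, whose absolute value is less than $a_{n-1}a_n+a_n$.

If $l<n$, then $\sum_{k<n-1}1/a_k>1$. As in \eqref{e:N}, this gives $N\geq a_{n-1}a_n+a_{n-1}+a_n$, a contradiction.

If $l=n$, then $D$ and $\nu$ are constant. By \eqref{e:N}, the elements $x_0,\dots,x_n$ are the reductions modulo $N$ of the constant fractions $1/a_0,\dots,1/a_{n-1},-\nu/D$. For large $N$, the assumed congruence is an equality between the corresponding rational numbers. This is impossible, since their reduced denominators $a_0,\dots,a_{n-1},D$ are distinct.

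\medskip
\textbf{Step 4.} \emph{We have $a=b$.}

For an exponent equal to $2$ we have $x=1-x$. Remove these entries from both lists in Step~2. By Step~3, applied to $a$ and to $b$, the remaining $x_j$ agree with the remaining $y_j$ up to order and signs. In particular, $2$ occurs in both tuples or in neither. Hence $a$ and $b$ agree modulo $N$ up to order and signs.

By \eqref{e:N}, the distance from $a_j$ to $N\Z$ is $a_j$ for $j<n$. For $j=n$ it is at least $\min(a_n,D)>a_{n-1}$. The same holds for $b$, so $a_j=b_j$ for $j<n$. Then \eqref{e:N} gives $a_n=b_n$. This contradiction proves the finiteness statement.

\medskip
\textbf{Step 5.} \emph{The case $n=3$.}

Since $\frac13+\frac14+\frac15+\frac16<1$ and $\frac12+\frac15+\frac17+\frac19<1$, an index-positive quadruple begins with $2,3$. The possibilities, with the mean value of $r$, are
\[
(2,3,5,k):\ \frac{8(k-1)}{k+30},\qquad
(2,3,7,k),\ 11\leq k\leq41:\ \frac{12(k-1)}{42-k},\qquad
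(2,3,11,13):\ 240 .
\]
Both functions of $k$ are strictly increasing, and the first is less than~$8$. The second equals $240$ only at $k=841/21$. Among admissible $k$, it is less than $8$ only for $k=11,13,17$. The first function takes these three values at $k=481/16$, $569/11$ and $745$, and none of these is an integer prime to~$30$. So the mean value of $r$ separates all index-positive quadruples.\qed

\end{document}
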